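\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,thm-restate,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\let\eps=\varepsilon
\newcommand{\bpw}{\operatorname{bpw}}
\newcommand{\btw}{\operatorname{btw}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Nb}{\mathrm{N}}
\newcommand{\es}{\varnothing}
\newcommand{\sd}{\oplus}
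\newcommand{\sm}{\setminus}

\title{Counting independent sets in graphs\\with bounded bipartite treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dyer, Greenhill and M\"uller proved that the Glauber dynamics for independent sets mixes rapidly on graphs whose induced bipartite subgraphs have bounded pathwidth. They asked whether this or any other method takes polynomial time when only the treewidth of these subgraphs is bounded. Marin showed that the Glauber dynamics does not. We give a Markov chain which does. On graphs of bipartite treewidth at most $t\geq1$, it samples from the hardcore distribution with fugacity $\lambda$, and approximates the partition function, in time $(n(1+\lambda))^{O(t)}$. In particular, there is an FPRAS for the number of independent sets in an even-hole-free graph. Under standard complexity hypotheses, we show that the exponent must be linear in $t$, that treewidth cannot be replaced by clique-width, and that the running time cannot be polynomial in $\log\lambda$, even for $t=2$. We also prove that bounded bipartite pathwidth is necessary for rapid mixing of the Glauber dynamics in every hereditary class which is closed under adding true twins.
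\end{abstract}

\section{Introduction}\label{s:intro}

Two independent sets $X,Y$ of a graph $G$ differ on a set which induces a bipartite subgraph. Dyer, Greenhill and M\"uller~\cite{DGM} showed that, if all these subgraphs have bounded pathwidth, then the independent sets of $G$ can be sampled and approximately counted in polynomial time. We will reach the same conclusion when the subgraphs merely have bounded treewidth.

The argument of~\cite{DGM} transforms $X$ into $Y$ by sweeping along a path decomposition, and loses a factor of about $n$ for each vertex held back during the sweep. A sweep across a tree may have to hold back about $\log n$ vertices at once. We use instead a Markov chain which keeps many independent sets and lets them trade components of their symmetric differences. Its analysis deals with each branch of a tree decomposition separately, and holds back only the boundary of that branch.

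\subsection{Counting and sampling independent sets}\label{ss:is}

Let $\cI(G)$ be the set of independent sets of an $n$-vertex graph $G$. For a \emph{fugacity} $\lambda>0$, the \emph{partition function} is $P_G(\lambda)=\sum_{I\in\cI(G)}\lambda^{|I|}$, and the \emph{hardcore distribution} gives $I$ probability $\lambda^{|I|}/P_G(\lambda)$. The \emph{bipartite pathwidth} $\bpw(G)$ and the \emph{bipartite treewidth} $\btw(G)$ are the largest pathwidth and the largest treewidth of an induced bipartite subgraph of $G$.

Jerrum and Sinclair~\cite{JS} gave a polynomial-time sampler for matchings, which are the independent sets of line graphs, and Matthews~\cite{JM} extended it to claw-free graphs. These graphs have $\bpw(G)\leq2$. The main theorem of~\cite{DGM} states that, if $\bpw(G)\leq p$ with $p\geq2$, and $\lambda\geq e/n$, then the Glauber dynamics started from $\es$ comes within distance $\eps$ of the hardcore distribution in
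\[ O\big(\alpha^2n^{p+1}\lambda^p(\lambda+1/\lambda)\log(n\lambda/\eps)\big) \]
steps, where $\alpha=\alpha(G)$ is the independence number. Since pathwidth exceeds treewidth by a factor $O(\log n)$ at most, this gives mixing time $n^{O(t\log n)}$ when $\btw(G)\leq t$ and $\lambda$ is fixed. The concluding section of~\cite{DGM} asks whether polynomial time can be achieved for bounded bipartite treewidth, by the Glauber dynamics or otherwise.

Later work gave polynomial mixing, for fixed $\lambda$, in some special cases. These include chordal graphs with bounded separators~\cite{BS} and graphs of bounded treewidth~\cite{EF,Chen}. Jerrum~\cite{Jerrum} obtained optimal mixing for bounded-degree graphs which exclude a subdivided claw. However, Marin~\cite{Marin} constructed graphs of bounded bipartite treewidth on which the Glauber dynamics needs $n^{\Omega(\log n)}$ steps. This left open whether another algorithm could do better.

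Our main result is that one can. The \emph{exchange chain} with $M$ replicas is defined in Section~\ref{ss:chain}. Its states are arrays of independent sets. In its stationary distribution the entries are independent, and those in the top row have the hardcore distribution on $G$.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $G$ be a graph with $n$ vertices and $\btw(G)\leq t$, and let $\lambda>0$. Put $\Lambda=1+n\lambda$ and $M=\lceil192\,n^2\Lambda^{t+3}\rceil$. Then the exchange chain with $M$ replicas, started from the array of empty sets, has mixing time
\[ \tau_\es(\eps)\leq\big\lceil nM^2\big(n^2M\ln\Lambda+\ln(1/\eps)\big)\big\rceil. \]
The same holds for positive vertex weights $\lambda_v$, with $\Lambda=1+\sum_v\lambda_v$.
\end{restatable}

\begin{corollary}\label{cor:fpras}
For graphs with $\btw(G)\leq t$, one can sample within total variation distance $\eps$ of the hardcore distribution in time $n^{O(1)}\Lambda^{3t+O(1)}\log(2/\eps)$. One can also approximate $P_G(\lambda)$ within relative error $\eps$, with probability at least $3/4$, in time $n^{O(1)}\Lambda^{3t+O(1)}\eps^{-O(1)}$.
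\end{corollary}

So there is a fully polynomial randomised approximation scheme (FPRAS) whenever $t$ is fixed and $\lambda$ is polynomially bounded. No decomposition has to be computed. The graphs with $\btw(G)\leq1$ are exactly the even-hole-free graphs, and we know of no earlier FPRAS even for these.

The method comes from OpenAI's FPRAS for perfect matchings in general graphs~\cite{OpenAI}, and its simplification by Liu and Meng~\cite{LM}. From~\cite{OpenAI} we take three ideas: a Poincar\'e inequality restricted to functions $f(X)+g(Y)$ of two samples, the centring of the effect of an exchange, and the use of many replicas to obtain a spectral gap. As in~\cite{LM}, we isolate each part of the symmetric difference directly from the original pair, so that losses do not accumulate. In those papers the symmetric difference is a union of cycles. The new step in Theorem~\ref{thm:main} is a restricted inequality which allows it to be any graph of bounded treewidth. This combines a recursion on the graph with the encoding argument of~\cite{JS,DGM}. We give all proofs in full.

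Our second result shows that the theorem of~\cite{DGM} already reaches the limit of the Glauber dynamics. Two vertices are \emph{true twins} if they have the same closed neighbourhood.

\begin{thm}\label{thm:glauber}
Let $\cC$ be a hereditary class which is closed under adding true twins. The Glauber dynamics with $\lambda=1$ has polynomial mixing time on $\cC$, from every initial state, if and only if $\cC$ has bounded bipartite pathwidth. Moreover, there are arbitrarily large chordal graphs on which it has $\tau_\es(1/4)=n^{\Omega(\log n)}$.
\end{thm}

The ``if'' direction is from~\cite{DGM}. Marin's examples~\cite{Marin} have tree-independence number at least~2, while chordal graphs have tree-independence number and bipartite treewidth at most~1.

It is natural to hope for more than Corollary~\ref{cor:fpras}. For line graphs, the result of~\cite{OpenAI} deals with the limit $\lambda\to\infty$, which suggests that the running time might be made polynomial in $\log\lambda$ for each fixed $t$. Our third result refutes this, and two other possible improvements, under the following standard hypotheses.
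\begin{enumerate}[itemsep=0pt,topsep=5pt,label=(H\arabic*)]
\item\label{H1} No randomised algorithm decides whether an $N$-vertex graph has a $k$-clique in time $g(k)N^{O(1)}$, for a computable function $g$. This is the randomised form of $\mathrm{FPT}\neq\mathrm{W[1]}$.
\item\label{H2} For some $\delta\in(0,1)$, no randomised $O(2^{\delta m})$-time algorithm distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates at least $\delta m$ clauses. This is the randomised Gap-ETH~\cite{Dinur}.
\end{enumerate}

\begin{thm}\label{thm:hard}
Consider randomised algorithms which approximate within a factor $2$, with probability at least $3/4$.
\begin{enumerate}[itemsep=0pt,topsep=5pt,label=\textup{(\roman*)}]
\item Under \textup{\ref{H1}}, none approximates $P_G(\lambda)$ in time polynomial in $n$ and $\log\lambda$, for all graphs with $\btw(G)\leq2$ and all integers $\lambda\geq2$.
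\item Under \textup{\ref{H1}}, none approximates $|\cI(G)|$ in polynomial time, for all graphs whose induced bipartite subgraphs have clique-width at most $6$.
\item Under \textup{\ref{H2}}, there is a constant $c>0$ such that, for every large $t$, none approximates $|\cI(G)|$ in time $O(n^{ct})$ for all graphs with $\btw(G)\leq t$.
\end{enumerate}
\end{thm}

We define the exchange chain in Section~\ref{s:markov}, and collect what we need about treewidth in Section~\ref{s:btw}. Theorem~\ref{thm:main} and Corollary~\ref{cor:fpras} are proved in Section~\ref{s:analysis}. Sections~\ref{s:glauber} and~\ref{s:hard} contain the proofs of Theorems~\ref{thm:glauber} and~\ref{thm:hard}.

\subsection{Preliminaries}\label{ss:prelim}

We write $[m]=\{1,\ldots,m\}$, and $\sd$ for symmetric difference. For a vertex set $A$ of a graph $H$, let $\Nb_H(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $\Nb_H[A]=A\cup\Nb_H(A)$. We identify a component with its vertex set.

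Until the end of Section~\ref{s:analysis}, the graph $G=(V,E)$ has positive vertex weights $\lambda_v$. For $S\subseteq V$ put $w(S)=\prod_{v\in S}\lambda_v$, and define
\[ P_G=\sum_{I\in\cI(G)}w(I),\qquad \pi(I)=w(I)/P_G,\qquad \Lambda=1+\sum_{v\in V}\lambda_v. \]
Expanding the power on the right shows that
\begin{equation}\label{eq:small}
\sum_{S\subseteq V,\ |S|\leq s}w(S)\leq\Lambda^s.
\end{equation}
In statements about running time the weights are rational, and we suppress a factor polynomial in their bit length.

For $X,Y\in\cI(G)$, let $\comp(X,Y)$ be the set of components of $G[X\sd Y]$. No vertex of $X\cap Y$ has a neighbour in $X\cup Y$. Hence, if $B$ is a union of members of $\comp(X,Y)$, then $X\sd B$ and $Y\sd B$ are independent. They have the same union and intersection as $X$ and $Y$, so
\begin{equation}\label{eq:swap}
w(X\sd B)\,w(Y\sd B)=w(X)\,w(Y).
\end{equation}

\section{Markov chains}\label{s:markov}

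\subsection{Mixing time}\label{ss:mixing}

Let $Q$ be a transition matrix which is reversible with respect to a distribution $\Pi$. The \emph{mixing time} $\tau_x(\eps)$ is the first time at which the chain started at $x$ is within total variation distance $\eps$ of $\Pi$. The \emph{Dirichlet form} of $Q$ is
\[ \cE(F)=\tfrac12\sum_{x,y}\Pi(x)Q(x,y)\big(F(x)-F(y)\big)^2=\langle F,F-QF\rangle_\Pi. \]
Suppose that $Q$ has no negative eigenvalue. Then $\cE(F)\leq\|F\|^2$, where the norm is that of $L^2(\Pi)$. If also $\var_\Pi F\leq T\,\cE(F)$ for every $F$, then the spectral gap is at least $1/T$, and \cite[Proposition~3]{DS} gives
\begin{equation}\label{eq:mix}
\tau_x(\eps)\leq\big\lceil T\big(\ln(1/\Pi(x))+\ln(1/\eps)\big)\big\rceil.
\end{equation}

\subsection{The exchange chain}\label{ss:chain}

To \emph{update} an independent set $X$ at a vertex $v$, do nothing if $X$ contains a neighbour of $v$. Otherwise replace $X$ by $X\cup\{v\}$ with probability $\lambda_v/(1+\lambda_v)$, and by $X\sm\{v\}$ with the remaining probability. The Glauber dynamics repeatedly updates at a uniformly random vertex.

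Take $V=[n]$. For $0\leq k\leq n$, let $G_k=G[[k]]$, and let $\pi_k$ be the hardcore distribution on $G_k$. Thus $\pi_n=\pi$, and $\pi_0$ is concentrated on $\es$. For $k\in[n]$ we define a chain $Q_k$ on pairs $(X,Y)\in\cI(G_k)\times\cI(G_{k-1})$. Choose $v\in[n]$ uniformly, and then perform one of the following, each with probability $1/2$.
\begin{itemize}[itemsep=0pt,topsep=5pt]
\item \emph{Update.} If $v\leq k$, update $X$ at $v$.
\item \emph{Exchange.} If $k\notin X$ and $v\in X\sd Y$, let $A\in\comp(X,Y)$ contain $v$. With probability $1/2$, replace $(X,Y)$ by $(X\sd A,Y\sd A)$.
\end{itemize}
For fixed $v$, each operation partitions the pairs into classes of size one or two, and resamples from $\pi_k\times\pi_{k-1}$ within the current class. For an exchange, this follows from~\eqref{eq:swap}. So $Q_k$ is an average of orthogonal projections. It is therefore reversible with respect to $\pi_k\times\pi_{k-1}$, and has no negative eigenvalue.

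A state of the \emph{exchange chain} with $M$ replicas is an array $(X_{k,i})$, where $0\leq k\leq n$, $i\in[M]$ and $X_{k,i}\in\cI(G_k)$. We call $k$ the \emph{level} of $X_{k,i}$. In one step, we choose $k\in[n]$ and $i,j\in[M]$ uniformly and independently, and apply $Q_k$ to $(X_{k,i},X_{k-1,j})$. This chain is reversible with respect to the product distribution
\[ \Pi=\prod_{k=0}^n\pi_k^{\,M}, \]
and it has no negative eigenvalue.

\section{Treewidth and bipartite treewidth}\label{s:btw}

A \emph{tree decomposition} of a graph $H$ assigns a bag $B_x\subseteq V(H)$ to each node $x$ of a tree. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} of $H$ is the least $t$ for which there is such a decomposition with all $|B_x|\leq t+1$. Pathwidth is obtained by requiring the tree to be a path. Graphs of treewidth at most 2 are those with no $K_4$ minor.

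Bounded bipartite treewidth is much weaker than bounded bipartite pathwidth. A bipartite graph is a forest exactly when it has no induced cycle. So $\btw(G)\leq1$ if and only if $G$ has no induced cycle of even length, that is, $G$ is \emph{even-hole-free}. This class contains the chordal graphs, and its bipartite pathwidth is unbounded because it contains all trees. More generally, a class has bounded bipartite treewidth if it is hereditary and its treewidth is bounded by a function of the clique number. Also, gluing two graphs along a clique does not raise $\btw$ above the larger of their two values.

We use treewidth only through the following form of an elimination ordering. Starting from the components of $H$, choose in each set $A$ a \emph{pivot} $v(A)\in A$. Call the components of $H[A]-v(A)$ the \emph{children} of $A$, and repeat for each child. The sets obtained form an \emph{elimination family} $\cA$ of $H$. Every vertex is the pivot of exactly one member of $\cA$.

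\begin{lemma}\label{lem:elim}
A graph $H$ of treewidth at most $t$ has an elimination family $\cA$ with $|\Nb_H(A)|\leq t$ for all $A\in\cA$.
\end{lemma}

\begin{proof}
Root a tree decomposition whose bags have size at most $t+1$. If $A$ is connected, the nodes whose bags meet $A$ form a subtree. Let $x(A)$ be its top node, and choose $v(A)\in A\cap B_{x(A)}$. It suffices to show that $\Nb_H(A)\subseteq B_{x(A)}$ for all $A\in\cA$, since this bag also contains $v(A)\notin\Nb_H(A)$.

The inclusion is trivial for components of $H$. Suppose that it holds for $A$, let $A'$ be a child of $A$, and let $u\in\Nb_H(A')$. Then $u\in\Nb_H(A)\cup\{v(A)\}\subseteq B_{x(A)}$. Also $u$ shares a bag with a vertex of $A'$, and the node of that bag is $x(A')$ or lies below it. As $x(A')$ is $x(A)$ or lies below it, we have $u\in B_{x(A')}$.
\end{proof}

\section{Analysis of the exchange chain}\label{s:analysis}

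Throughout this section $\btw(G)\leq t$. We first prove a variance bound for two samples from the same distribution. We then transfer it to consecutive levels, and finally to the whole array.

\subsection{Two independent sets}\label{ss:two}

For functions $f,g:\cI(G)\to\mathbb R$, define
\begin{align*}
\cD(f)&=\sum_{X}\pi(X)\sum_{v\in X}\big(f(X)-f(X\sm\{v\})\big)^2,\\
\cS(f,g)&=\sum_{X,Y}\pi(X)\pi(Y)\sum_{A\in\comp(X,Y)}\big(f(X)+g(Y)-f(X\sd A)-g(Y\sd A)\big)^2.
\end{align*}

A \emph{piece} is an ordered pair $(A^-,A^+)$ of disjoint independent sets whose union $A$ is nonempty and connected. Let $m(A^-,A^+)$ be the mean of
\[ f(U\cup A^-)-f(U\cup A^+) \]
when $U$ has the hardcore distribution on $G-\Nb_G[A]$. If $A\in\comp(X,Y)$, then $(X\cap A,A\sm X)$ is a piece, and we define
\begin{equation}\label{eq:r}
r(X,A)=f(X)-f(X\sd A)-m(X\cap A,A\sm X).
\end{equation}
This measures how much the effect of the exchange depends on the part of $X$ outside $A$.

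\begin{lemma}\label{lem:centre}
For every $g$,
\[ \sum_{X,Y}\pi(X)\pi(Y)\sum_{A\in\comp(X,Y)}r(X,A)^2\leq\cS(f,g). \]
\end{lemma}

\begin{proof}
Fix a piece $(A^-,A^+)$. The pairs $(X,Y)$ with $A\in\comp(X,Y)$ and $X\cap A=A^-$ are exactly the pairs $(U\cup A^-,W\cup A^+)$ with $U,W\in\cI(G-\Nb_G[A])$. Their probabilities are proportional to $w(U)w(W)$. For fixed $W$, the contribution to $\cS(f,g)$ is therefore a multiple of the mean square deviation of $f(U\cup A^-)-f(U\cup A^+)$ from a constant. It does not increase when the constant is replaced by the mean $m(A^-,A^+)$. Now sum over $W$ and over all pieces.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:pair}
For all $f$ and $g$, we have $\var_\pi f\leq3n\Lambda^{t+1}\big(\cD(f)+\cS(f,g)\big)$.
\end{lemma}

\begin{proof}
For each induced bipartite subgraph $H$ of $G$, fix an elimination family as in Lemma~\ref{lem:elim}. Fix also an order on the components of $H$, and on the children of each set. These choices depend only on $H$.

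\medskip
\emph{Expansion.} Let $X,Y\in\cI(G)$, let $H=G[X\sd Y]$, and let $\cA$ be its elimination family. For $A\in\cA$, abbreviate $m(X\cap A,Y\cap A)$ to $m(A)$. Exchanging the components $C_1,C_2,\ldots$ of $H$ in order gives
\begin{equation}\label{eq:top}
f(X)-f(Y)=\sum_j m(C_j)+\sum_j r(X\sd C_1\sd\cdots\sd C_{j-1},\,C_j).
\end{equation}
Now let $A\in\cA$ have pivot $v$ and children $A_1,\ldots,A_q$. Put
\[ X'=X\sm\Nb_H(A),\qquad X_0=X'\sm\{v\},\qquad X_j=X_{j-1}\sd A_j\quad(j\in[q]), \]
and define $Y',Y_0,\ldots,Y_q$ from $Y$ in the same way. Then $A\in\comp(X',Y')$ and $A_j\in\comp(X_{j-1},Y_{j-1})$. Moreover $X'\cap A=X\cap A$ and $X_{j-1}\cap A_j=X\cap A_j$, and $X_q=(X'\sd A)\sm\{v\}$. Evaluating $f(X')-f(X'\sd A)$ directly, and then along the sequence $X',X_0,\ldots,X_q,X'\sd A$, we obtain
\begin{equation}\label{eq:node}
m(A)-\sum_{j=1}^q m(A_j)=-r(X',A)+\sum_{j=1}^q r(X_{j-1},A_j)\pm\big(f(X'')-f(X''\sm\{v\})\big).
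\end{equation}
Here $X''=X'$ with a plus sign if $v\in X$, and $X''=X'\sd A$ with a minus sign if $v\in Y$.

The left sides of~\eqref{eq:node}, summed over $A\in\cA$, telescope to $\sum_jm(C_j)$. Substituting in~\eqref{eq:top} expresses $f(X)-f(Y)$ as a signed sum of $3|\cA|\leq3n$ terms. Each $A\in\cA$ contributes one term of kind (a), one of kind (b), and one of kind (c) or (d), in the list below. Each term is described by sets $R$ and $B$, through the pair
\[ X^*=(X\sm R)\sd B,\qquad Y^*=(Y\sm R)\sd B. \]
\begin{enumerate}[itemsep=2pt,topsep=5pt,label=(\alph*)]
\item The term is $r(X^*,A)$, with $R=\Nb_H(A)$ and $B=\es$.
\item The term is $r(X^*,A)$. If $A$ is a child of $A'$, then $R=\Nb_H(A')\cup\{v(A')\}$ and $B$ is the union of the earlier children of $A'$. If $A$ is a component of $H$, then $R=\es$ and $B$ is the union of the earlier components.
\item The term is $f(X^*)-f(X^*\sm\{v(A)\})$, with $R=\Nb_H(A)$ and $B=\es$.
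\item The term is $f(X^*)-f(X^*\sm\{v(A)\})$, with $R=\Nb_H(A)$ and $B=A$.
\end{enumerate}
In (a) and (b) we have $A\in\comp(X^*,Y^*)$, and in (c) and (d) we have $v(A)\in X^*$. So the square of each term is one of the summands of
\[ e(X^*,Y^*)=\sum_{C\in\comp(X^*,Y^*)}r(X^*,C)^2+\sum_{u\in X^*}\big(f(X^*)-f(X^*\sm\{u\})\big)^2. \]
In every case $|R|\leq t+1$, and $B$ is a union of components of $H-R$. By~\eqref{eq:swap},
\begin{equation}\label{eq:weight}
\pi(X)\pi(Y)=w(R)\,\pi(X^*)\pi(Y^*).
\end{equation}

\emph{Encoding.} We claim that $X$, $Y$ and $A$ can be recovered from the following data: the kind of the term, the pair $(X^*,Y^*)$, the set $R$, and the index $C$ or $u$ of the summand. First,
\[ X\cap Y=X^*\cap Y^*,\qquad X\sd Y=(X^*\sd Y^*)\cup R, \]
so we know $H$ and $\cA$. The index is either $A$ or its pivot, so we know $A$. The kind then determines $B$, and hence $X\sm R$ and $Y\sm R$. Finally, $R$ is disjoint from $A$ and lies in the component of $H$ containing $A$. That component is connected and bipartite, and we know which of $X,Y$ contains each vertex of $A$. This determines $X\cap R$ and $Y\cap R$, and proves the claim.

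Thus, for a given $R$, each summand of $e(X^*,Y^*)$ arises at most twice. By the Cauchy--Schwarz inequality, \eqref{eq:weight}, \eqref{eq:small} and Lemma~\ref{lem:centre},
\begin{align*}
2\var_\pi f&=\sum_{X,Y}\pi(X)\pi(Y)\big(f(X)-f(Y)\big)^2\\
&\leq3n\cdot2\sum_{|R|\leq t+1}w(R)\sum_{X^*,Y^*}\pi(X^*)\pi(Y^*)\,e(X^*,Y^*)\\
&\leq6n\Lambda^{t+1}\big(\cD(f)+\cS(f,g)\big).\qedhere
\end{align*}
\end{proof}

\subsection{Consecutive levels}\label{ss:levels}

Let $\cE_k$ be the Dirichlet form of $Q_k$, and put $K=48n^2\Lambda^{t+3}$.

\begin{lemma}\label{lem:levels}
If $F(X,Y)=f(X)+g(Y)$ on $\cI(G_k)\times\cI(G_{k-1})$, then $\var_{\pi_k}f\leq K\,\cE_k(F)$.
\end{lemma}

\begin{proof}
Write $\cD_k$ for $\cD(f)$ in the graph $G_k$. Write $\cD_{k-1}$ and $\cS_{k-1}$ for $\cD(f)$ and $\cS(f,g)$ in $G_{k-1}$. Let $\rho=P_{G_{k-1}}/P_{G_k}$, so that $\pi_k(X)=\rho\,\pi_{k-1}(X)$ whenever $k\notin X$.

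A given vertex of $X$ is deleted by $Q_k$ with probability at least $1/(2n\Lambda)$. If $k\notin X$, a given component is exchanged with probability at least $1/(4n)$. Therefore
\begin{equation}\label{eq:energy}
\cE_k(F)\geq\frac{\cD_k}{2n\Lambda}+\frac{\rho\,\cS_{k-1}}{8n}\geq\frac{\cD_k+\rho\,\cS_{k-1}}{8n\Lambda}.
\end{equation}
Let $\cD'=\sum_{X\ni k}\pi_k(X)\big(f(X)-f(X\sm\{k\})\big)^2$, and note that $\cD'+\rho\,\cD_{k-1}\leq\cD_k$. Let $c$ be the mean of $f$ under $\pi_{k-1}$. For $X\ni k$ we have $\pi_k(X)=\lambda_k\rho\,\pi_{k-1}(X\sm\{k\})$, and we compare $f(X)$ with $c$ by way of $f(X\sm\{k\})$. This gives
\[ \var_{\pi_k}f\leq\sum_X\pi_k(X)\big(f(X)-c\big)^2\leq2\cD'+(1+2\lambda_k)\rho\var_{\pi_{k-1}}f. \]
Since $1+2\lambda_k\leq2\Lambda$ and $\btw(G_{k-1})\leq t$, Lemma~\ref{lem:pair} now shows that
\[ \var_{\pi_k}f\leq6n\Lambda^{t+2}(\cD_k+\rho\,\cS_{k-1}). \]
Combine this with~\eqref{eq:energy}.
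\end{proof}

\subsection{Replication}\label{ss:replication}

Lemma~\ref{lem:levels} says nothing about functions in which $X$ and $Y$ interact. Following~\cite{OpenAI}, we use the replicas to make such interactions small on average.

\begin{lemma}\label{lem:gap}
If $M\geq4K$, then the Dirichlet form $\cE$ of the exchange chain satisfies $\var_\Pi F\leq nM^2\,\cE(F)$ for every $F$.
\end{lemma}

\begin{proof}
List the entries of the array as $Z_1,Z_2,\ldots$, in order of decreasing level. Call $(a,b)$ a \emph{link} if $Z_a$ has level $k$ and $Z_b$ has level $k-1$, for some $k\in[n]$. Then $a<b$. Let $\cE_{ab}$ be the Dirichlet form of the chain which applies $Q_k$ to $(Z_a,Z_b)$ and fixes the other entries. Thus $\sum_{(a,b)}\cE_{ab}=nM^2\cE$, where the sum is over links.

Since $\Pi$ is a product distribution, $F$ has an orthogonal decomposition $F=\sum_SF_S$, in which $F_S$ depends only on the entries indexed by $S$ and has mean zero in each of them~\cite{ES}. Define
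\[ D_a=\sum_{\max S=a}F_S,\qquad R_{ab}=\sum_{\{a,b\}\subseteq S\subseteq[a]\cup\{b\}}F_S\qquad(a<b). \]
The sets $S$ occurring in $R_{ab}$ are those whose two largest elements are $a$ and $b$. Hence
\begin{equation}\label{eq:orth}
\sum_a\|D_a\|^2=\var_\Pi F,\qquad\sum_{a<b}\|R_{ab}\|^2\leq\var_\Pi F.
\end{equation}
Entries of level 0 are constant, so $D_a=0$ for them.

Fix a link $(a,b)$, and let $F'=\E[F\mid Z_1,\ldots,Z_a,Z_b]$. Then
\[ F'-R_{ab}=D_a+\sum_{S\subseteq[a-1]\cup\{b\}}F_S. \]
Once $Z_1,\ldots,Z_{a-1}$ are fixed, this has the form $f(Z_a)+g(Z_b)$, where $f=D_a$ has mean zero. Apply Lemma~\ref{lem:levels} and average over $Z_1,\ldots,Z_{a-1}$, to obtain
\[ \|D_a\|^2\leq K\,\cE_{ab}(F'-R_{ab})\leq2K\,\cE_{ab}(F')+2K\,\cE_{ab}(R_{ab})\leq2K\,\cE_{ab}(F)+2K\|R_{ab}\|^2. \]
The last step uses Jensen's inequality, as $F'$ is an average of $F$ over entries other than $Z_a,Z_b$, and the fact that $Q_k$ has no negative eigenvalue.

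Every entry of positive level is the first member of $M$ links. Summing over links and using~\eqref{eq:orth} gives
\[ M\var_\Pi F\leq2KnM^2\,\cE(F)+2K\var_\Pi F. \]
The lemma follows, since $2K\leq M/2$.
\end{proof}

We can now prove the main theorem.

\mainthm*

\begin{proof}
We have $M\geq4K$, so~\eqref{eq:mix} applies with $T=nM^2$, by Lemma~\ref{lem:gap}. The array of empty sets has stationary probability $\prod_{k=1}^nP_{G_k}^{-M}$. This is at least $\Lambda^{-n^2M}$, by~\eqref{eq:small}.
\end{proof}

\subsection{Application to counting}\label{ss:counting}

\begin{proof}[Proof of Corollary~\ref{cor:fpras}]
A step of the chain takes time polynomial in $n$ and $\log M$. To sample, run the chain for the time given in Theorem~\ref{thm:main} and output $X_{n,1}$.

For counting, write $1/P_G=\prod_{k=1}^n\rho_k$, where $\rho_k=P_{G_{k-1}}/P_{G_k}$. This is the $\pi_k$-probability that $k$ is unoccupied, so $\rho_k\geq1/(1+\lambda_k)\geq1/\Lambda$. Given $s$ independent arrays with distribution $\Pi$, estimate $\rho_k$ by the proportion of them in which $k\notin X_{k,1}$. The product of these estimates has mean $1/P_G$, and relative variance at most $(1+\Lambda/s)^n-1$. By Chebyshev's inequality, some $s=O(n\Lambda\eps^{-2})$ gives $P_G$ within relative error $\eps$ with probability at least $7/8$. Generating each array to within total variation distance $1/(8s)$ lowers this probability by at most $1/8$.
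\end{proof}

\section{Glauber dynamics and large bipartite pathwidth}\label{s:glauber}

We now prove Theorem~\ref{thm:glauber}. The bottleneck comes from the isoperimetry of binary trees, which was used for reconfiguration of independent sets by de Berg, Jansen and Mukherjee~\cite{BJM}; see also~\cite{Marin}. We weight the vertices by their degrees, so that the argument applies to every subdivision of the tree and is unaffected by extra edges.

\begin{lemma}\label{lem:bottle}
Let $T$ be a subdivision of the complete binary tree with $4^d$ leaves, and suppose that $T$ has $m$ edges. Let $H$ be a bipartite graph with spanning tree $T$ and colour classes $V_0,V_1$. For an integer $N\geq3m$, let $\mu$ be the hardcore distribution on $H$ with weights $\lambda_v=N^{\deg_T(v)}$. Then $\mu(V_0)=\mu(V_1)\geq1/3$. Moreover, there is a set $\cB\subseteq\cI(H)$ with
\[ \mu(\cB)\leq3(m/N)^d\mu(V_0) \]
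which meets every sequence of independent sets leading from $V_0$ to $V_1$ by single-vertex changes.
\end{lemma}

\begin{proof}
For $I\in\cI(H)$, colour the vertices of $I\sd V_1$ red and the others blue. An edge of $T$ has ends of different colours exactly when neither end is in $I$. If there are $j$ such edges, then $w(I)=N^{m-j}$. These edges and the colour of the root determine $I$, so at most $2\binom mj$ sets have a given value of $j$. The total weight is therefore at most $2N^m(1+1/N)^m\leq3N^m$, while $w(V_0)=w(V_1)=N^m$.

All leaves are red when $I=V_0$, and none is red when $I=V_1$. So every sequence in question meets the set $\cB$ of independent sets with exactly $b=(4^d-1)/3$ red leaves.

The number of leaves below an edge of $T$ is a power of two. Hence, modulo $4^d$, the number of red leaves is a signed sum of $j$ powers of two. Write residues with $2d$ binary digits. Adding or subtracting a power of two flips a block of consecutive digits, and so creates at most two new pairs of unequal adjacent digits. The expansion $0101\ldots01$ of $b$ has $2d-1$ such pairs. Thus $j\geq d$ for all $I\in\cB$, and
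\[ \mu(\cB)/\mu(V_0)\leq2\sum_{j\geq d}(m/N)^j\leq3(m/N)^d.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
If $\bpw(G)\leq p$, with $p\geq2$, the proof of \cite[Theorem~1]{DGM} bounds the inverse spectral gap by $n^{O(p)}$. As $|\cI(G)|\leq2^n$, the mixing time is polynomial from every initial state.

Suppose that $\cC$ has unbounded bipartite pathwidth, and fix $d$. Every graph of large enough pathwidth contains any given forest as a minor~\cite{RS}. A minor of maximum degree three is also a topological minor. Since $\cC$ is hereditary, it therefore contains a graph $H$ as in Lemma~\ref{lem:bottle}. Form $G\in\cC$ by replacing each vertex $v$ of $H$ by a clique $K_v$ of $N^{\deg_T(v)}$ true twins.

The \emph{type} of $X\in\cI(G)$ is the set of $v$ for which $X$ meets $K_v$. The type of a uniformly random $X$ has distribution $\mu$, and a step of the Glauber dynamics changes the type in at most one vertex. Start from a uniformly random state of type $V_0$. At every time, the distribution of the chain is at most $1/\mu(V_0)$ times the stationary distribution. By Lemma~\ref{lem:bottle},
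\begin{equation}\label{eq:escape}
\Pr(\text{type $V_1$ is reached within $s$ steps})\leq3s(m/N)^d.
\end{equation}
By symmetry, this holds from every initial state of type $V_0$. Since $\mu(V_1)\geq1/3$, coming within distance $1/4$ of stationarity takes at least $(N/m)^d/36$ steps. Here $n\leq(m+1)N^3$, so this is $\Omega(n^{d/3})$ as $N\to\infty$. As $d$ is arbitrary, there is no polynomial bound on $\cC$.

For the last assertion, let $H=T$ be the complete binary tree with $4^d$ leaves, where $d\geq3$, and let $N=m^3$. We modify $G$ so that the chain started from $\es$ is drawn to type $V_0$. For each $v\in V_0$, enlarge $K_v$ to size $N^{\deg_T(v)+3}$, and add a clique of size $N^3-1$ which is completely joined to $K_v$ and to nothing else. The resulting graph is chordal. It has $N^{3|V_0|}w(I)$ independent sets of type $I$, so~\eqref{eq:escape} remains valid.

Suppose that the state consists of one vertex from each of some, but not all, of the cliques $K_v$ with $v\in V_0$. At least $N^4$ of the available moves occupy another such clique, and there are at most $(m+1)N^3$ other moves. All moves are equally likely. So, starting from $\es$, the first $|V_0|$ moves lead to type $V_0$ with probability at least $1-(m+1)^2/N\geq23/24$. The probability of type $V_1$ at time $s$ is therefore at most $1/24+3sm^{-2d}$, and $\tau_\es(1/4)\geq m^{2d}/72$. Finally, $m\leq n\leq m^{20}$ and $d=\Theta(\log m)$.
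\end{proof}

\section{Limits on other algorithms}\label{s:hard}

\subsection{The exponent}\label{ss:exponent}

Part (iii) of Theorem~\ref{thm:hard} follows from the standard construction of~\cite{FGLSS}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(iii)}]
Fix $t$, and divide the $m\geq t$ clauses of a formula into $t$ groups of size at most $2m/t$. Let $G_0$ have a vertex for each group and each assignment to its variables which satisfies it. Join two vertices if they belong to the same group or are inconsistent. Then $G_0$ has $n_0\leq t\,2^{6m/t}$ vertices. If the formula is satisfiable then $\alpha(G_0)=t$. If every assignment violates at least $\delta m$ clauses then $\alpha(G_0)\leq(1-\delta/2)t$.

Form $G$ by replacing each vertex by a clique of $q=\lceil(16n_0)^{2/\delta}\rceil$ true twins. In the first case $|\cI(G)|\geq q^t$, and in the second
\[ |\cI(G)|\leq(2n_0)^tq^{(1-\delta/2)t}\leq8^{-t}q^t. \]
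So an approximation within a factor 2 separates the cases. Since $\alpha(G)\leq t$, every induced bipartite subgraph of $G$ is a subgraph of $K_{t,t}$, and $\btw(G)\leq t$. Also $n=O(2^{18m/(\delta t)})$. With $c=\delta^2/18$ and $t$ large, an $O(n^{ct})$-time algorithm would contradict~\ref{H2}.
\end{proof}

\subsection{Large fugacity}\label{ss:large}

Parts (i) and (ii) rest on the following reduction.

\begin{lemma}\label{lem:reduction}
Let $k\geq3$, and let $\Gamma$ be a graph on $[N]$ with at least one edge. In time $g(k)N^{O(1)}$, for a computable $g$, one can construct a graph $G$ with $\btw(G)\leq2$, positive integers $\omega_v$ $(v\in V(G))$ written in unary, and an integer $\omega^*$, with the following property. The graph $\Gamma$ has a $k$-clique if and only if some $I\in\cI(G)$ has $\sum_{v\in I}\omega_v\geq\omega^*$.
\end{lemma}

The graph $G$ will be the line graph of a plane graph, with extra constraints along the outer face. Two matchings differ along paths which cannot cross, and this will bound $\btw(G)$. On the other hand, a cheapest matching will compute the energy of an electrical network. We will choose the boundary currents so that this energy couples different parts of the boundary in any pattern we wish.

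We first restate the clique problem. Let $m=k(k-1)$, and divide variables $s_1,\ldots,s_m$ into \emph{blocks} $(s_{2p-1},s_{2p})$, one for each two-element subset of $[k]$. Label the two variables of a block with the two elements of its subset. Call $s\in[N]^m$ \emph{admissible} if every block is a pair of adjacent vertices of $\Gamma$. Let
\[ q(s)=\sum_{\substack{i<j\\ s_i,\,s_j\text{ have the same label}}}(s_i-s_j)^2=\sum_{i,j}J_{ij}s_is_j, \]
where $J$ is a symmetric integer matrix depending only on $k$. Then $\Gamma$ has a $k$-clique if and only if $q(s)=0$ for some admissible $s$.

\subsubsection{An electrical network}

Consider the grid with rows $1,\ldots,m$ and columns $0,\ldots,\ell+1$, where $\ell=2m^2$. Nodes in columns $1,\ldots,\ell$ are \emph{inner}. Keep only the set $E_0$ of grid edges which have an inner end, and orient each edge so that its head is inner. Row 1 is the \emph{bottom} row. Divide its inner nodes into $m$ consecutive \emph{segments} of $2m$ nodes each.

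For a function $\phi$ on the nodes and an inner node $x$, put $\Delta\phi(x)=\sum_{y\sim x}(\phi(x)-\phi(y))$. For a function $b$ on the inner nodes, let $\Phi b$ be the unique function which vanishes on columns $0$ and $\ell+1$ and satisfies $\Delta\Phi b=b$. The operator $\Phi$ is symmetric for the inner product $\langle\cdot,\cdot\rangle$ which sums over inner nodes.

A \emph{$b$-flow} is a function $f$ on $E_0$ with net outflow $b(x)$ at every inner node $x$. One example is $f^b(xy)=\Phi b(x)-\Phi b(y)$. Summation by parts gives $\sum_ef^b(e)f(e)=\langle b,\Phi b\rangle$ for every $b$-flow $f$. Hence we have Thomson's principle,
\begin{equation}\label{eq:thomson}
\sum_ef(e)^2=\langle b,\Phi b\rangle+\sum_e\big(f(e)-f^b(e)\big)^2.
\end{equation}

\begin{lemma}\label{lem:couple}
From $J$ one can compute a positive integer $c$ and functions $u_1,\ldots,u_m$ such that $u_i$ is supported on segment $i$, both $u_i$ and $\Phi u_i$ are integer-valued, and $\langle u_i,\Phi u_j\rangle=c^2J_{ij}$ whenever $i\neq j$.
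\end{lemma}

\begin{proof}
Let $\cH$ be the space of rational functions $\psi$ on the nodes with $\Delta\psi=0$ at every inner node. The equations for one column determine either neighbouring column from the other two. So the values on two consecutive columns may be prescribed freely, and they determine $\psi$. Thus $\dim\cH=2m$.

Suppose that $\psi\in\cH$ vanishes on a segment, occupying columns $a+1,\ldots,a+2m$. By induction on $r$, it vanishes in row $r$ on columns $a+r,\ldots,a+2m+1-r$. So it vanishes on the whole of columns $a+m$ and $a+m+1$, and $\psi=0$. Restriction to a segment is therefore an isomorphism on $\cH$. Consequently every linear functional on $\cH$ has the form $\psi\mapsto\langle u,\psi\rangle$, with $u$ supported on any chosen segment.

For $r\in[m]$, let $\psi_r\in\cH$ vanish on column $\ell+1$, and be the indicator of row $r$ on column $\ell$. Let $\chi_r\in\cH$ vanish on column $0$, and be the indicator of row $r$ on column $\ell+1$. On the inner nodes, $\chi_r$ is the image under $\Phi$ of the indicator of the node in row $r$ and column $\ell$. So $\langle u,\chi_r\rangle$ is the value of $\Phi u$ at that node. Inspecting column $\ell+1$, and then column $\ell$, shows that these $2m$ functions form a basis of $\cH$. We may therefore choose $u_i$, supported on segment $i$, with
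\[ \langle u_i,\chi_r\rangle=\mathbf 1_{r=i},\qquad\langle u_i,\psi_r\rangle=J_{ri}\qquad(r\in[m]). \]
Then $\Phi u_i$ agrees with $\psi_i$ on columns $\ell$ and $\ell+1$. Both functions are annihilated by $\Delta$ to the right of segment $i$, so they agree on all those columns. For $j>i$ this gives $\langle u_j,\Phi u_i\rangle=\langle u_j,\psi_i\rangle=J_{ij}$. Finally, multiply all the $u_i$ by an integer $c$ which clears the denominators of all the $u_i$ and $\Phi u_i$.
\end{proof}

For $s\in[N]^m$, put $b_s=\sum_is_iu_i$. With $\kappa_i=\langle u_i,\Phi u_i\rangle-c^2J_{ii}$, we have
\begin{equation}\label{eq:quad}
\langle b_s,\Phi b_s\rangle=c^2q(s)+\sum_i\kappa_is_i^2.
\end{equation}
The functions $b_s$ and $f^{b_s}$ are integer-valued. Their absolute values are at most a positive integer $C=C_0N$, where $C_0$ is computable from $k$.

\subsubsection{From flows to matchings}

An \emph{absorber} of order $h$ is the following plane graph, a trapezoid in the hexagonal lattice. For $r\in[h]$, its $r$th row is a path with $2h-r+1$ black vertices and $2h-r$ white vertices, in alternating order. For $r<h$, the white vertices of row $r$ are joined in order to the black vertices of row $r+1$. The $2h$ black vertices of row 1 are the \emph{ports}. They lie on the outer face.

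After deleting a set of ports, an absorber has a perfect matching if and only if that set has size $h$. Necessity follows by counting colours. For sufficiency, note that deleting $j\geq1$ black vertices from a row leaves two even end paths, possibly empty, and $j-1$ odd paths with white ends. Match one end of each odd path to the next row, and the remaining vertices along the row. This removes $j-1$ black vertices from the next row, and we continue by induction.

We now build a plane graph $R$. Replace each $e\in E_0$ by $2C$ vertices, called \emph{wires} and numbered $1,\ldots,2C$. Below each inner bottom node, place $2C$ vertices called its \emph{terminals}. Replace each inner node by an absorber which has one port for each of its terminals and each wire of an incident edge, and join the ports to these vertices in cyclic order. Discard the nodes which are not inner. The terminals have degree one, and lie on the outer face in left-to-right order.

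The edge from wire $j$ of $e$ to the absorber at the head of $e$ has \emph{cost} $2(j-C)-1$. All other edges have cost zero. The \emph{required} vertices of $R$ are the absorber vertices and the wires of degree two. Let $T_s$ consist of the first $C+b_s(x)$ terminals of each inner bottom node $x$.

\begin{lemma}\label{lem:match}
Among matchings of $R$ which cover all required vertices, and cover exactly the terminals in $T_s$, the minimum cost is $\langle b_s,\Phi b_s\rangle-C^2|E_0|$.
\end{lemma}

\begin{proof}
Given such a matching, let $C+f(e)$ be the number of wires of $e$ which are matched towards its head. If the tail is inner, then $C-f(e)$ wires are matched towards the tail. Exactly half the ports of each absorber are matched outwards, and this says precisely that $f$ is a $b_s$-flow. Conversely, every integer $b_s$-flow with $|f|\leq C$ arises in this way, with any choice of $C+f(e)$ wires on each edge. The cheapest choice on $e$ costs
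\[ \sum_{j=1}^{C+f(e)}\big(2(j-C)-1\big)=f(e)^2-C^2. \]
Now apply~\eqref{eq:thomson}, recalling that $f^{b_s}$ is integral and bounded by $C$.
\end{proof}

\subsubsection{The weighted graph}

Number the ordered pairs of adjacent vertices of $\Gamma$ as $1,\ldots,D$, and regard these numbers as the possible \emph{values} of a block. A terminal $z$ \emph{belongs} to block $p$ if it lies below segment $2p-1$ or $2p$. For admissible $s$, whether $z\in T_s$ depends only on the value $a$ of this block. If $z\in T_s$ we say that $a$ \emph{uses} $z$. Let $e_z$ be the edge of $R$ at $z$.

To obtain $G$, take the line graph of $R$ and add a clique $K_z=\{(z,a):a\in[D]\}$ of \emph{selectors} for each terminal $z$. Then add the following edges.
\begin{itemize}[itemsep=0pt,topsep=5pt]
\item Join $(z,a)$ to $e_z$ if $a$ does not use $z$.
\item If $z'$ is the next terminal to the right of $z$ and belongs to the same block, join $(z,a)$ to $(z',a')$ whenever $a>a'$.
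\end{itemize}

\begin{lemma}\label{lem:btw2}
$\btw(G)\leq2$.
\end{lemma}

\begin{proof}
Let $H$ be an induced bipartite subgraph of $G$. Order the selectors by terminal, from left to right, and then by value. If $u<v<w$ are selectors and $uw$ is an edge, then $uv$ and $vw$ are edges too. Since $H$ has no triangle, two selectors of $H$ can be adjacent only if they are consecutive among the selectors of $H$.

The other vertices of $H$ are edges of $R$, no three of which meet at a vertex. So they form vertex-disjoint paths and cycles in $R$, and they induce paths and cycles in $H$. Only the vertices $e_z$ are adjacent to selectors. Each $e_z$ in $H$ is an end of its path, and has at most one selector neighbour in $H$, which lies in the clique $K_z$.

Consider the paths which are attached to selectors at both ends. They come from disjoint paths of $R$ between terminals on the outer face, so no two have interleaving ends. Place the selectors of $H$ in order on a line, and draw these paths as arcs above it, without crossings. This gives a subdivision of an outerplanar multigraph, which has no $K_4$ minor. The rest of $H$ consists of pendant paths, and components which are paths or cycles. Hence $H$ has treewidth at most~2.
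\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\cK$ be the following list of cliques of $G$. For each required vertex of $R$, take the set of edges at it. For each terminal $z$, take $K_z$ and the set consisting of $e_z$ and its selector neighbours. We define three integers for each vertex $v$ of $G$.
\begin{itemize}[itemsep=2pt,topsep=5pt]
\item Let $\sigma_v$ be the number of members of $\cK$ containing $v$. Then $\sigma_v\geq1$.
\item For $v=(z,a)$, let $\beta_v=a$ if $z$ is the last terminal of its block, and $\beta_v=-a$ if it is the first. In all other cases $\beta_v=0$.
\item If $v$ is an edge of $R$, let $\gamma_v$ be its cost. If $v=(z,a)$, where $z$ is the first terminal of block $p$ and $a$ is the pair $(x,y)$, let $\gamma_v=-\kappa_{2p-1}x^2-\kappa_{2p}y^2$. In all other cases $\gamma_v=0$.
\end{itemize}
Write $\sigma(I)$, $\beta(I)$ and $\gamma(I)$ for the sums over $v\in I$.

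Every independent set $I$ has $\sigma(I)\leq|\cK|$. Suppose that equality holds. Then $I$ contains one selector $(z,a_z)$ for each terminal $z$. It also contains a matching of $R$ which covers all required vertices, and which covers $z$ exactly when $a_z$ uses $z$. The values $a_z$ are nondecreasing along each block. So $\beta(I)\geq0$, with equality exactly when they are constant on each block, and thus define an admissible vector $s$. Every admissible $s$ occurs. By Lemma~\ref{lem:match} and~\eqref{eq:quad}, the least value of $\gamma(I)$ for a given $s$ is $c^2q(s)-C^2|E_0|$.

Now put
\[ W_2=1+2\sum_v|\gamma_v|,\qquad W_1=1+2\sum_v|W_2\beta_v+\gamma_v|,\qquad\omega_v=W_1\sigma_v-W_2\beta_v-\gamma_v. \]
The $\omega_v$ are positive integers. An independent set which maximises $\sum_{v\in I}\omega_v$ first maximises $\sigma$, then minimises $\beta$, and then minimises $\gamma$. The maximum is therefore
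\[ \omega^*-c^2\min_{s\text{ admissible}}q(s),\qquad\text{where }\omega^*=W_1|\cK|+C^2|E_0|. \]
The size of $G$, the integers $\omega_v$ and the construction time are all at most $g(k)N^{O(1)}$, for a computable $g$. Lemma~\ref{lem:btw2} completes the proof.
\end{proof}

\subsubsection{Removing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(i)} and \textup{(ii)}]
Take $G$ and $\omega$ from Lemma~\ref{lem:reduction}. Let $G$ have $n$ vertices, let $\Omega$ be the maximum of $\sum_{v\in I}\omega_v$ over $I\in\cI(G)$, and put $W=\max_v\omega_v$ and $h=2n+3$. It is enough to determine $\Omega$.

For (i), let $\lambda=2^{hW}$. Form $G'$ by attaching to each vertex $v$ exactly $h(W-\omega_v)$ pendant paths, each with two new vertices. Then $\btw(G')\leq2$. A path attached to $v$ contributes a factor $1+\lambda$ to the partition function if $v$ is occupied, and $1+2\lambda$ otherwise. If there are $L$ paths in total, then
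\[ \frac{P_{G'}(\lambda)}{(1+2\lambda)^L}=\sum_{I\in\cI(G)}\prod_{v\in I}2^{h\omega_v}\eta_v,\qquad\text{where }\eta_v=\Big(1+\frac1{1+2\lambda}\Big)^{h(W-\omega_v)}\in[1,2]. \]
This sum lies between $2^{h\Omega}$ and $4^n2^{h\Omega}$. Since $2^h>4\cdot4^n$, an approximation within a factor 2 determines $\Omega$. Both the size of $G'$ and $\log\lambda$ are polynomial in $n$ and $W$, so an algorithm as in (i) would contradict~\ref{H1}.

For (ii), form $G''$ by replacing each vertex $v$ by an independent set of $h\omega_v$ vertices, and each edge by a complete bipartite graph. Then $|\cI(G'')|$ is the same sum, now with $\eta_v=1-2^{-h\omega_v}\in[\frac12,1]$. It lies between $2^{-n}2^{h\Omega}$ and $2^n2^{h\Omega}$, so again an approximation determines $\Omega$. Every induced bipartite subgraph of $G''$ arises from a graph of treewidth at most 2 by duplicating vertices. Graphs of treewidth $t$ have clique-width at most $3\cdot2^{t-1}$~\cite{CR}, and duplicating a vertex does not increase clique-width. So these subgraphs have clique-width at most~6.
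\end{proof}

\section{Conclusions and further work}

For polynomially bounded fugacity, bounded bipartite treewidth is enough for approximate counting and sampling in polynomial time. Theorem~\ref{thm:hard} shows that the exponent in Corollary~\ref{cor:fpras} has the right order, but we have not determined the best constant. On graphs with $\bpw(G)\leq p$, the Glauber dynamics is faster than our bound for the exchange chain. Can the running time for bipartite treewidth $t$ be reduced to $n^{O(1)}\Lambda^{t+O(1)}$?

Theorem~\ref{thm:hard}(i) excludes a running time polynomial in $\log\lambda$ for every $t\geq2$, but we have not settled the case $t=1$. Such an algorithm would compute the independence number of an even-hole-free graph in randomised polynomial time, and the polynomial-time solvability of that problem is a well-known open question~\cite{CCAL}. Also, our reduction does not prove NP-hardness, since the currents in Lemma~\ref{lem:couple} need not be polynomially bounded in $k$. Is there an algorithm which is quasipolynomial in $n$ and $\log\lambda$, for each fixed $t$?

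\end{document}
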